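\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1.12in]{geometry}
\usepackage{amsmath,amssymb,mathtools,microtype,booktabs}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\one}{\mathbf 1}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\PP}{\mathcal P}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\Vect}{\mathbf{Vect}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\co}{\mathrm{co}}
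\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\FPdim}{FPdim}
\DeclareMathOperator{\Tr}{Tr}

\title[Fixed-point-free automorphisms]{Fixed-point-free automorphisms of fusion rings and fusion categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\raggedbottom

\begin{abstract}
We show that a fixed-point-free involution of a fusion ring is its duality, so that the ring is commutative. For every prime $p$, we construct infinitely many simple fusion rings of a single rank that have a fixed-point-free automorphism of order $p$ and no nontrivial invertible basis element. We also give a noncommutative fusion ring of rank 31 with a fixed-point-free automorphism of order three. These results answer all four questions posed by Schopieray about such automorphisms. For categories we prove an analogue of Thompson's theorem. A fusion category with a fixed-point-free action of $\Z/p$ is nilpotent if $p\le 3$ or if it is weakly group-theoretical.
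\end{abstract}
\maketitle

\section{Introduction}
Let $R$ be a fusion ring with basis $B$ and duality $x\mapsto x^*$. An \emph{automorphism} of $R$ is a ring automorphism that permutes $B$. It is called \emph{fixed-point-free} if the unit is the only basis element that it fixes. We study what a fixed-point-free automorphism of prime order implies about $R$, and what more it implies when it comes from an action on a fusion category.

For the two fusion rings attached to a finite group $G$, the answers are classical. If the group ring has a fixed-point-free involution, then $G$ is abelian and the involution is inversion. If it has a fixed-point-free automorphism of any prime order, then $G$ is nilpotent by Thompson's theorem \cite{Thompson}. The duality of the character ring is fixed-point-free precisely when $|G|$ is odd. For such a group $G\ne1$, the existence of a nontrivial invertible character is the Feit--Thompson theorem \cite{FT}. The corresponding problem for fusion categories of odd dimension is studied in \cite{CP}.

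Schopieray develops the theory for arbitrary fusion rings \cite{Sch}. He proves that a fusion ring with a fixed-point-free automorphism of prime order is integral, and that it has a nontrivial invertible basis element if the automorphism has two or three orbits on $B$. He classifies the examples of rank less than nine whose formal codegrees are integers. He then asks four questions about fusion rings with a fixed-point-free automorphism of prime order \cite[Questions~1.1--1.4]{Sch}.
\begin{enumerate}
\item[(Q1)] Are there only finitely many such rings of each rank?
\item[(Q2)] Can an automorphism of this kind have order two and differ from the duality?
\item[(Q3)] Must such a ring have a nontrivial invertible basis element?
\item[(Q4)] Is there a noncommutative one of rank less than 64?
\end{enumerate}
The number 64 is the least order of a nonabelian group with such an automorphism.

Theorem~\ref{thm:involution} answers (Q2) in the negative. Thus the classical statement about involutions holds for every fusion ring. Theorem~\ref{thm:family} answers (Q1) and (Q3) in the negative for every prime. Its rings are simple and have no self-dual basis element other than the unit, so the analogues of the theorems of Thompson and of Feit and Thompson both fail. They arise from a polynomial deformation of the group ring of $\F_q^4$. Theorem~\ref{thm:rank31} answers (Q4) in the affirmative with an explicit ring of rank 31. We do not claim that the ranks of these examples are the least possible.

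Theorem~\ref{thm:categorical} concerns a fusion category with an action of $\Z/p$ that fixes no simple object other than the unit. We show that the category is pointed if $p=2$ and nilpotent if $p=3$. For $p\ge5$ we prove nilpotency under the assumption that the category is weakly group-theoretical. In these cases the nilpotency class is bounded in terms of $p$.

\section{Involutions and duality}\label{sec:involutions}

We follow the conventions of \cite[Ch.~3]{EGNO}. For $u\in R$ and $z\in B$, write $[u:z]$ for the coefficient of $z$ in $u$, and put $\tau(u)=[u:1]$. The structure constants $N_{xy}^z=[xy:z]$ are nonnegative integers, the duality is an anti-involution that permutes $B$, and $N_{xy}^1=\delta_{y,x^*}$. Hence
\begin{equation}\label{eq:trace}
 \tau(uv)=\sum_{z\in B}[u:z]\,[v:z^*]=\tau(vu).
\end{equation}
Every automorphism commutes with the duality. We write $d$ for the Frobenius--Perron dimension and put $\FPdim(R)=\sum_{x\in B}d(x)^2$. The ring is \emph{integral} if $d(B)\subset\Z$. A fusion ring with a fixed-point-free automorphism of prime order is integral \cite[Thm.~2.3(1)]{Sch}.

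\begin{theorem}\label{thm:involution}
Let $\phi$ be a fixed-point-free automorphism of order two of a fusion ring $R$. Then $\phi(x)=x^*$ for all $x\in B$. In particular, $R$ is commutative.
\end{theorem}

\begin{proof}
The map $\psi(u)=\phi(u)^*$ is an anti-automorphism with $\psi^2=1$. It permutes $B$ and commutes with the duality. Let $B^\psi$ be the set of basis elements that it fixes. For $x,y\in B$, we compute the parity of the integer
\[
 P_{xy}=\tau\bigl(\psi(x)\,x\,y\,\psi(y)\bigr)
\]
in two ways.

First, move $\psi(x)$ to the right end using \eqref{eq:trace}. Since $\psi(y)\psi(x)=\phi(xy)^*$, we obtain
\[
 P_{xy}=\tau\bigl(xy\,\phi(xy)^*\bigr)=\sum_{z\in B}N_{xy}^zN_{xy}^{\phi(z)}.
\]
The terms indexed by $z$ and $\phi(z)$ are equal, and $\phi$ fixes only $z=1$. Thus $P_{xy}\equiv\delta_{y,x^*}\pmod 2$.

Second, apply \eqref{eq:trace} to $u=\psi(x)x$ and $v=y\psi(y)$. Both elements are fixed by $\psi$, so the terms indexed by $z$ and $\psi(z)$ are equal. Thus
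\[
 P_{xy}\equiv\sum_{z\in B^\psi}[\psi(x)x:z]\,[y\psi(y):z^*]\pmod 2 .
\]
Over $\F_2$, we have written a $B\times B$ permutation matrix as the product of a $B\times B^\psi$ matrix and a $B^\psi\times B$ matrix. Comparing ranks gives $B^\psi=B$. The identity map is therefore the anti-automorphism $\psi$, which proves both statements.
\end{proof}

\begin{corollary}
Let $R\ne\Z$. A finite group of automorphisms of $R$ that acts freely on $B\setminus\{1\}$ has at most one element of order two. Its Sylow $2$-subgroups are therefore cyclic or generalized quaternion.
\end{corollary}

\begin{remark}
Schopieray proves $\phi(x)=x^*$ under the assumption that $x$ commutes with $\phi(x)$, by a parity argument with dimensions \cite[\S3.1]{Sch}. This gives the theorem for rings already known to be commutative. The rank comparison above removes that assumption, and it does not use the positivity of the structure constants.
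\end{remark}

\section{Deforming a group ring}\label{sec:deformation}

\subsection{The deformed product}
Fix a prime $q\ge5$. Put $A=\F_q^4$ and let $\Gamma=\F_q^\times$ act on $A$ by scalar multiplication.

\begin{theorem}\label{thm:family}
There are infinitely many pairwise nonisomorphic commutative fusion rings with a basis $\{x_a:a\in A\}$, where $x_0=1$, that have the following properties.
\begin{enumerate}
\item For each $\gamma\in\Gamma$, the map $x_a\mapsto x_{\gamma a}$ is an automorphism. For $\gamma=-1$ it is the duality.
\item If $a,b,c$ are nonzero, then $x_c$ occurs in $x_ax_b$.
\end{enumerate}
\end{theorem}

By (2), these rings are simple, that is, they have no fusion subring other than $\Z$ and the whole ring. They have no nontrivial invertible basis element, for the same reason. By (1), they are integral and have odd Frobenius--Perron dimension. Dirichlet's theorem supplies a prime $q\ge5$ with $q\equiv1\pmod n$ for any $n$, which gives the following consequence.

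\begin{corollary}\label{cor:every-order}
For every $n\ge2$, there are infinitely many simple integral fusion rings of a single rank, without nontrivial invertible basis elements, on which $\Z/n$ acts by automorphisms so that every nonidentity element is fixed-point-free. For $n=2$ we may take the rank to be $625$.
\end{corollary}

We deform the group ring in the coordinates given by its characters. Let $\Omega$ be the dual vector space of $A$, and let $E=\Q^\Omega$ have basis $e_\xi$, $\xi\in\Omega$. We give $E$ the bilinear form $(x,y)=\sum_\xi x_\xi y_\xi$, and extend it bilinearly whenever we extend scalars. The group $\Gamma$ acts on $E$ by permuting the coordinates. Put $\zeta=\exp(2\pi\mathrm i/q)$ and
\[
 \widehat a=\sum_{\xi\in\Omega}\zeta^{\xi(a)}e_\xi\in E\otimes\mathbb C,\qquad \one=\widehat0=\sum_{\xi\in\Omega}e_\xi .
\]
The vectors $\widehat a$ form a basis of $E\otimes\mathbb C$, and their coordinatewise product is the product of the group ring. They satisfy
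\begin{equation}\label{eq:orthogonality}
 (\widehat a,\widehat b)=q^4\,\delta_{a+b,0}.
\end{equation}

\begin{proposition}\label{prop:deformation}
There are a commutative associative $\Q[t]$-bilinear product on $E[t]$ with unit $\one$, and a $\Gamma$-fixed vector $v\in E$, with the following properties.
\begin{enumerate}
\item[(a)] The trilinear form $T(x,y,z)=(x\cdot y,z)$ is symmetric and $\Gamma$-invariant.
\item[(b)] At $t=0$ the product is the coordinatewise product.
\item[(c)] For $x,y,z\in E$, the polynomial $T(x,y,z)$ has degree at most $8$, and its coefficient of $t^8$ is $10^{10}(x,v)(y,v)(z,v)$.
\item[(d)] For every nonzero $a\in A$, we have $(\widehat a,v)\ne0$.
\end{enumerate}
\end{proposition}

We will multiply the product on the line $\Q e_0$ by a polynomial of degree eight. This changes the length of the unit, and we compensate by changing the product on certain planes by polynomials of smaller degree. An isometry then moves the new unit back to $\one$. Sections~\ref{sec:lattice}--\ref{sec:planes} carry out this construction, and Section~\ref{sec:family-proof} deduces Theorem~\ref{thm:family}.

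\subsection{A lattice over the polynomial ring}\label{sec:lattice}
For $1\le i\le4$, put $\lambda_i=1+10^it^2$, and let $\Lambda=\lambda_1\lambda_2\lambda_3\lambda_4$. Appendix~\ref{app:fractions} gives eight positive rational numbers $\mu_{ij}$ such that
\begin{equation}\label{eq:squares}
 \frac1{\Lambda^2}+\sum_{i=1}^4\sum_{j=1}^2\mu_{ij}\Bigl(\frac{t^j}{\lambda_i}\Bigr)^2=1 .
\end{equation}
Let $V$ be a positive definite rational quadratic space with an orthogonal basis $e,f_{ij}$, where $(e,e)=1$ and $(f_{ij},f_{ij})=\mu_{ij}$. By \eqref{eq:squares}, the vector
\[
 n=\frac1\Lambda\,e+\sum_{i,j}\frac{t^j}{\lambda_i}\,f_{ij}\in V(t)
\]
has length one. Define
\[
 L_0=\{x\in V[t]:(x,n)\in\Q[t]\},\qquad L=L_0+\Q[t]\,n .
\]
The lattice $L$ is a neighbor of $V[t]$ in the sense of Kneser \cite{Kneser}. The next lemma rests on Harder's theorem that unimodular quadratic forms over a polynomial ring in one variable are constant \cite[Ch.~VII]{Lam}. We include the short argument for our case.

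\begin{lemma}\label{lem:isometry}
There is an isometry $O$ of $V(t)$ with $O(V[t])=L$ and $Oe=n$. It is regular at $t=0$ and at $t=\infty$, and $O|_{t=0}=1$. The vector $v=\lim_{t\to\infty}O^{-1}e$ is a nonzero rational combination of the $f_{ij}$.
\end{lemma}

\begin{proof}
The form takes values in $\Q[t]$ on $L$. The vector $\Lambda n$ is polynomial and $(\Lambda n,e)=1$, so both $V[t]/L_0$ and $L/L_0$ are isomorphic to $\Q[t]/(\Lambda)$. Thus the Gram determinant of any basis of $L$ is a nonzero constant, as it is for $V[t]$.

Define the degree of a vector in $V(t)$ to be the largest degree of its coordinates as rational functions. Positive definiteness gives $\deg(b,b)=2\deg b$, so every nonzero $b\in L$ has degree at least zero. Choose a basis $b_1,\ldots,b_9$ of $L$ with the least sum of degrees. Its leading coefficient vectors are linearly independent, since a relation among them would let us lower the degree of a basis vector of largest degree in that relation. The Gram determinant therefore has degree $2\sum_k\deg b_k$. Hence every $b_k$ has degree zero, and the polynomials $(b_k,b_l)$ are constant.

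Since $\Lambda(0)=1$, the $b_k$ are regular at $t=0$. The vectors $b_k(0)$ have the same Gram matrix, so they form a basis of $V$. Define $O$ by $O(b_k(0))=b_k$. This is an isometry with $O(V[t])=L$ and $O|_{t=0}=1$. It is regular at infinity because $\deg b_k=0$. The polynomial vector $O^{-1}n$ has length one, so it is constant, and its value at $t=0$ is $e$. Finally, $v$ has length one and
\[
 (v,e)=\lim_{t\to\infty}(e,Oe)=\lim_{t\to\infty}\Lambda^{-1}=0 .\qedhere
\]
\end{proof}

\subsection{Embedding the lattice}\label{sec:embedding}
We regard a $\Gamma$-orbit $P\subset\Omega\setminus\{0\}$ as a point of the projective space $\mathbb P(\Omega)$, and put $e_P=\sum_{\xi\in P}e_\xi$. Then $(\widehat a,e_P)=q-1$ if the elements of $P$ vanish on $a$, and $(\widehat a,e_P)=-1$ otherwise.

Identify $\Omega$ with $\F_{q^2}^2$. Its one-dimensional $\F_{q^2}$-subspaces give $q^2+1\ge16$ pairwise disjoint lines in $\mathbb P(\Omega)$. Assign two of these lines to each of the eight indices $(i,j)$, using no line twice. Divide the $q+1$ points of each assigned line into ordered pairs $(P,P')$. Let $W_{ij}\subset E$ be the span of the $q+1$ vectors $e_P-e_{P'}$ that belong to the index $(i,j)$. These vectors are mutually orthogonal and have squared length $2(q-1)$. The spaces $W_{ij}$ are mutually orthogonal, orthogonal to $e_0$ and $\one$, and fixed pointwise by $\Gamma$.

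\begin{lemma}\label{lem:embedding}
Write $v=\sum v_{ij}f_{ij}$. There are vectors $z_{ij}\in W_{ij}$ with $(z_{ij},z_{ij})=\mu_{ij}$ such that every coordinate of $z_{ij}$ in the basis $e_P-e_{P'}$ is nonzero and
\[
 \sum_{i,j}v_{ij}\,(\widehat a,z_{ij})\ne0\qquad\text{for all }a\in A\setminus\{0\}.
\]
\end{lemma}

\begin{proof}
Let $a\ne0$. The two lines assigned to $(i,j)$ span $\Omega$, so they do not both lie in the plane of points vanishing on $a$. One of them therefore meets this plane in exactly one point. For the pair containing that point, $(\widehat a,e_P-e_{P'})=\pm q$. Thus $(\widehat a,-)$ is a nonzero rational functional on every $W_{ij}$.

Since $\dim W_{ij}\ge4$, the sphere $(z,z)=\mu_{ij}$ has a rational point by the four-square theorem. Stereographic projection shows that its rational points are dense in its real points. We can therefore choose a rational point outside any finite union of affine hyperplanes. Fix an index with $v_{ij}\ne0$. Choose the other seven vectors with nonzero coordinates, and then choose the last one to satisfy all the remaining conditions.
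\end{proof}

From now on we identify $V$ with a subspace of $E$ through the isometric embedding $e\mapsto e_0$, $f_{ij}\mapsto z_{ij}$. The vector $v$ is then $\Gamma$-fixed and satisfies Proposition~\ref{prop:deformation}(d). Extend $O$ by the identity on $V^\perp$. The extended isometry commutes with $\Gamma$. Since $\one-e_0\in V^\perp$, it sends $\one$ to
\begin{equation}\label{eq:unit}
 u=n+(\one-e_0)=\frac1\Lambda\,e_0+\sum_{\xi\ne0}e_\xi+\sum_{i,j}\frac{t^j}{\lambda_i}\,z_{ij}.
\end{equation}
As $u-n$ is a constant vector in $V^\perp$, we also have
\begin{equation}\label{eq:image}
 O(E[t])=L\oplus V^\perp[t]=\{x\in E[t]:(x,u)\in\Q[t]\}+\Q[t]\,u .
\end{equation}

\subsection{The product on a plane}\label{sec:planes}
For each chosen pair $(P,P')$, fix $\xi\in P$ and $\xi'\in P'$. Each $\gamma\in\Gamma$ gives a plane in $E$ with orthogonal basis
\[
 s=e_{\gamma\xi}+e_{\gamma\xi'},\qquad w=e_{\gamma\xi}-e_{\gamma\xi'}.
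\]
The space $E$ is the orthogonal sum of these planes, the line $\Q e_0$, and the lines $\Q e_\eta$ for the unused coordinates $\eta$. We define a commutative product $\circ$ on $E(t)$ for which distinct summands multiply to zero. On the lines we put
\[
 e_0\circ e_0=\Lambda e_0,\qquad e_\eta\circ e_\eta=e_\eta .
\]

Suppose that $(P,P')$ belongs to the index $(i,j)$, and let $c\ne0$ be the corresponding coordinate of $z_{ij}$. Put $\lambda=\lambda_i$, $r=ct^j$ and $g=2\lambda-3$. By \eqref{eq:unit}, the component of $u$ in each of the associated planes is $s+(r/\lambda)w$. On these planes we define
\begin{equation}\label{eq:plane}
\begin{aligned}
 s\circ s&=(1-r^2g)\,s+\lambda rg\,w,\\
 s\circ w&=\lambda rg\,s-\lambda^2g\,w,\\
 w\circ w&=-\lambda^2g\,s+\frac{\lambda(1+\lambda^2g)}{r}\,w .
\end{aligned}
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:deformation}]
Substitution in \eqref{eq:plane} shows that $s+(r/\lambda)w$ is a unit for the plane. A two-dimensional algebra with a unit is associative. Thus $\circ$ is associative on $E(t)$ and has unit $u$. Since $(s,s)=(w,w)$, the form $(x\circ y,z)$ is symmetric. It is $\Gamma$-invariant because \eqref{eq:plane} does not depend on $\gamma$.

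The polynomial $1+\lambda^2g=(\lambda-1)^2(2\lambda+1)$ is divisible by $t^4$. Hence all the coefficients in \eqref{eq:plane} are polynomials, and they have degree at most seven. At $t=0$ the formulas become $s\circ s=w\circ w=s$ and $s\circ w=w$. So $\circ$ specializes to the coordinatewise product.

For $x,y\in E[t]$, we have $x\circ y\in E[t]$ and $(x\circ y,u)=(x,y)\in\Q[t]$. Since $u$ is the unit, it follows that the lattice \eqref{eq:image} is closed under $\circ$. Therefore
\[
 x\cdot y=O^{-1}(Ox\circ Oy)
\]
is a commutative associative product on $E[t]$ with unit $\one$. Properties (a) and (b) follow from those of $\circ$ and $O$.

For constant vectors $x,y,z$, the vectors $Ox,Oy,Oz$ are bounded as $t\to\infty$. Separating the summand $\Q e_0$ from the others gives
\[
 T(x,y,z)=\Lambda\,(Ox,e_0)(Oy,e_0)(Oz,e_0)+(\text{terms of degree at most }7).
\]
The leading term of $\Lambda$ is $10^{10}t^8$, and $(Ox,e_0)=(x,O^{-1}e_0)$ tends to $(x,v)$. This proves (c). Property (d) was arranged in Lemma~\ref{lem:embedding}.
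\end{proof}

\subsection{Proof of Theorem~\ref{thm:family}}\label{sec:family-proof}
Extend the product of Proposition~\ref{prop:deformation} to complex scalars. The Galois automorphism $\zeta\mapsto\zeta^\gamma$ sends $\widehat a$ to $\widehat{\gamma a}$, and so does the coordinate permutation given by $\gamma^{-1}$. Since $T$ and $v$ are rational and $\Gamma$-invariant, it follows that
\[
 T(\widehat a,\widehat b,\widehat c)\in\Q[t],\qquad (\widehat a,v)=(\widehat{\gamma a},v)\in\Q .
\]
For $a\ne0$, let $\varepsilon_a$ be the sign of $(\widehat a,v)$. Put $\varepsilon_0=1$ and $x_a=\varepsilon_a\widehat a$. The signs are constant on $\Gamma$-orbits, so $x_a\mapsto x_{\gamma a}$ is an automorphism. By \eqref{eq:orthogonality}, the coefficient of $x_c$ in $x_a\cdot x_b$ is
\[
 N_{ab}^c(t)=q^{-4}\,T(x_a,x_b,x_{-c})\in\Q[t].
\]

Since $x_0$ is the unit, $N_{0b}^c=N_{b0}^c=\delta_{b,c}$ and $N_{ab}^0=\delta_{a+b,0}$. If $a,b,c$ are nonzero, then $N_{ab}^c(t)$ has degree eight and positive leading coefficient by (c) and (d). Its constant term is $0$ or $\pm1$ by (b). Let $m$ be a common denominator for the coefficients of all these polynomials. For every sufficiently large $t\in m\Z$, the numbers $N_{ab}^c(t)$ with $a,b,c\ne0$ are positive integers. We obtain a fusion ring with duality $x_a^*=x_{-a}$ and properties (1) and (2). The structure constants are unbounded as $t\to\infty$, so there are infinitely many isomorphism classes.\qed

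\begin{remark}
Schopieray also leaves open whether a fixed-point-free automorphism forces the formal codegrees to be integers \cite[\S1]{Sch}. It does not. For a commutative fusion ring, the formal codegrees $f_\chi=\sum_{x\in B}|\chi(x)|^2$ of the characters satisfy $\sum_\chi1/f_\chi=1$, and one of them is $\FPdim(R)$. For a fixed number of terms, this equation has finitely many solutions in positive integers. Thus all but finitely many of our rings have a formal codegree that is not an integer.

Only finitely many of them are Grothendieck rings of fusion categories, since there are finitely many integral fusion categories of each rank \cite[Prop.~8.38]{ENO}. Simple integral fusion rings without a categorification were found earlier by computer search \cite{LPW}.
\end{remark}

\section{A noncommutative fusion ring of rank 31}\label{sec:noncommutative}

\subsection{Adding a layer to a fusion ring}
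By Theorem~\ref{thm:involution}, a noncommutative example for (Q4) needs an automorphism of odd order. We build one in several steps, each of which adds basis elements described by a finite-dimensional algebra.

\begin{definition}\label{def:uniform}
Let $M$ be a $\Q$-algebra with an anti-involution $*$. A basis $w_1,\ldots,w_k$ of $M$, with structure constants $w_iw_j=\sum_la_{ij}^lw_l$, is \emph{uniform} if $*$ permutes it, say $w_i^*=w_{i^*}$, and
\[
 \sum_iw_i=1,\qquad \sum_la_{ij}^l=\delta_{j,i^*}\quad\text{for all }i,j .
\]
\end{definition}

For example, the primitive idempotents form a uniform basis of $\Q^k$ with $*=1$. For this basis, the formula \eqref{eq:layer} below with $m=1$ gives the intersection numbers of an amorphic association scheme with equal valencies \cite{BMW,vDM}. The way we place the new elements above $S$ is a rescaled wreath product of table algebras \cite{Blau}.

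\begin{lemma}\label{lem:layer}
Let $w_1,\ldots,w_k$ be a uniform basis of $M$, and let $\eta$ and $m>0$ be integers. Put $s=\eta(k\eta+2)$, $\nu=k\eta+1$ and
\begin{equation}\label{eq:layer}
 c_{ij}^l=m\bigl(\eta^2+\eta(\delta_{j,i^*}+\delta_{i,l}+\delta_{j,l})-\nu a_{ij}^l\bigr).
\end{equation}
Suppose that the $c_{ij}^l$ are nonnegative integers and that $S$ is an integral fusion ring with $\FPdim(S)=m^2s$. Put $\rho=\sum_bd(b)b$, where $b$ runs over the basis of $S$. Then $R=S\oplus\bigoplus_i\Z y_i$ is an integral fusion ring with
\[
 by_i=y_ib=d(b)y_i,\qquad y_iy_j=\delta_{j,i^*}\,\rho+\sum_lc_{ij}^ly_l,\qquad y_i^*=y_{i^*}.
\]
It satisfies $\FPdim(R)=\nu^2\FPdim(S)$, and $M$ is a quotient of $R\otimes\Q$.
\end{lemma}

\begin{proof}
In $\Q\times M$, put $x_i=(s,\eta-\nu w_i)$. We have $s>0$ and $1+ks=\nu^2$, so $\nu\ne0$ and $1+\sum_ix_i=(\nu^2,0)$. Hence $1,x_1,\ldots,x_k$ form a basis. Writing $\delta=\delta_{j,i^*}$, we claim that
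\begin{equation}\label{eq:layer-product}
 x_ix_j=s\delta+m^{-1}\sum_lc_{ij}^lx_l .
\end{equation}
Definition~\ref{def:uniform} gives $m^{-1}\sum_lc_{ij}^l=s-\delta$. Thus the first coordinate of the right side is $s\delta+s(s-\delta)=s^2$. Its second coordinate is
\[
 s\delta+\eta(s-\delta)-\nu\bigl(\eta^2+\eta\delta+\eta(w_i+w_j)-\nu w_iw_j\bigr).
\]
Since $s=\eta(\nu+1)$, this equals $(\eta-\nu w_i)(\eta-\nu w_j)$, as required.

The element $\epsilon=\rho/\FPdim(S)$ is a central idempotent of $S\otimes\Q$ with $b\epsilon=d(b)\epsilon$. Consider the linear isomorphism
\[
 R\otimes\Q\longrightarrow(1-\epsilon)(S\otimes\Q)\times(\Q\times M),\qquad
 b\mapsto\bigl((1-\epsilon)b,\,d(b)\bigr),\quad y_i\mapsto(0,mx_i).
\]
It sends $\rho$ to $(0,m^2s)$. By \eqref{eq:layer-product}, it identifies the stated product and duality with those of the target. Thus $R$ is associative and $*$ is an anti-involution. The condition on the coefficient of the unit holds because $\tau(\rho)=1$. Projection to the factor $\Q$ is the positive character that extends $d$ by $y_i\mapsto ms$. Hence $R$ is integral and $\FPdim(R)=m^2s+km^2s^2=\nu^2\FPdim(S)$.
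\end{proof}

An automorphism of $S$, together with a $*$-automorphism of $M$ that permutes the $w_i$, gives an automorphism of $R$. It is fixed-point-free if the first is fixed-point-free and the second fixes no $w_i$.

\subsection{The seven layers}
Appendix~\ref{app:matrices} gives a uniform basis of the matrix algebra $M_2(\Q)$ whose structure constants satisfy
\begin{equation}\label{eq:matrix-bound}
 8a_{ij}^l\in\Z,\qquad |8a_{ij}^l|\le5 .
\end{equation}
Three copies of it form a uniform basis of $M_2(\Q)^3$ with the same property.

\begin{theorem}\label{thm:rank31}
There is a noncommutative fusion ring of rank $31$ and Frobenius--Perron dimension $2^{10}\cdot7^2\cdot97^2$ with a fixed-point-free automorphism of order three.
\end{theorem}

\begin{table}[htbp]
\centering\small
\caption{The applications of Lemma~\ref{lem:layer}, starting from $S=\Z$. The last two columns describe the ring obtained at the end of each row.}\label{tab:layers}
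\begin{tabular}{@{}clrrrrlrl@{}}
\toprule
Steps & $M$ & $k$ & $\eta$ & $s$ & $\nu$ & $m$ & Rank & $\FPdim$\\
\midrule
1--5 & $\Q^3$ & 3 & $-1$ & 1 & $-2$ & $1,2,4,8,16$ & 16 & $2^{10}$\\
6 & $\Q^3$ & 3 & 2 & 16 & 7 & 8 & 19 & $2^{10}\cdot7^2$\\
7 & $M_2(\Q)^3$ & 12 & 8 & 784 & 97 & 8 & 31 & $2^{10}\cdot7^2\cdot97^2$\\
\bottomrule
\end{tabular}
\end{table}

\begin{proof}
Apply Lemma~\ref{lem:layer} seven times with the parameters in Table~\ref{tab:layers}. At each step the preceding ring has dimension $m^2s$. In steps 1--5, the number $c_{ij}^l/m$ is $1$ if $i,j,l$ are distinct and $0$ otherwise. In step 6 it is $4$, $6$ or $3$, according as $i,j,l$ take three, two or one distinct values. In step 7, \eqref{eq:matrix-bound} shows that $c_{ij}^l$ is an integer and that $c_{ij}^l\ge512-97\cdot5>0$.

At every step, the cyclic permutation of the three factors of $M$ acts freely on the uniform basis. These permutations give a fixed-point-free automorphism of order three. The final ring is noncommutative because its rationalization has $M_2(\Q)$ as a quotient.
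\end{proof}

\section{Fixed-point-free actions on fusion categories}\label{sec:categories}

\subsection{The nilpotency theorem}
All fusion categories in this section are over $\mathbb C$. An action of $\Z/p$ by tensor autoequivalences is \emph{fixed-point-free} if the unit is the only simple object whose isomorphism class it fixes. Such a category is integral by the result recalled in Section~\ref{sec:involutions}. We give integral fusion categories their spherical structure with positive dimensions \cite[\S8]{ENO}.

Write $\C_{\ad}$ for the fusion subcategory generated by the objects $X\otimes X^*$ with $X$ simple. Put $\C^{(0)}=\C$ and $\C^{(j+1)}=(\C^{(j)})_{\ad}$. The category $\C$ is \emph{nilpotent of class at most $c$} if $\C^{(c)}=\Vect$ \cite{GN}. It is \emph{weakly group-theoretical} if it is Morita equivalent to a nilpotent fusion category \cite{ENOw}. By the theorems of Thompson and Higman \cite{Thompson,Higman}, there is an integer $h(p)$ such that every finite group with a fixed-point-free automorphism of prime order $p$ is nilpotent of class at most $h(p)$.

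\begin{theorem}\label{thm:categorical}
Let $p$ be a prime and let $\C$ be a fusion category with a fixed-point-free action of $\Z/p$.
\begin{enumerate}
\item If $p=2$, then $\C$ is pointed.
\item If $p=3$, or if $\C$ is weakly group-theoretical, then $\C$ is nilpotent of class at most $3h(p)$.
\end{enumerate}
\end{theorem}

An automorphism of the Grothendieck ring is not enough here. The character ring of the nonabelian group of order 21 has a fixed-point-free duality and is not nilpotent. We first transfer the action to the Drinfeld center, and finish the proof in Section~\ref{sec:categorical-proof}.

\subsection{The action on the center}
Write $\phi$ for the autoequivalence given by a generator of $\Z/p$.

\begin{lemma}\label{lem:center}
The center $\ZZ(\C)$ has a fixed-point-free action of $\Z/p$ by braided autoequivalences. Moreover, every simple object $X$ of $\C$ satisfies
\begin{equation}\label{eq:indicator-bound}
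 \dim\Hom\bigl(\one,X\otimes\phi(X)\otimes\cdots\otimes\phi^{p-1}(X)\bigr)\ge d(X).
\end{equation}
\end{lemma}

\begin{proof}
Let $\D=\bigoplus_{j\in\Z/p}\C\otimes U^j$ be the crossed product, where $U$ is invertible, $U^p\cong\one$ and $U\otimes X\cong\phi(X)\otimes U$. By \cite[\S3]{GNN}, the relative center $\ZZ_\C(\D)$ is a braided $\Z/p$-crossed extension of $\ZZ(\C)$, and its equivariantization is $\ZZ(\D)$. Each graded component has dimension $\FPdim(\C)^2$. The forgetful functor $F:\ZZ_\C(\D)\to\D$ has a right adjoint $I$ with $FI(Y)=\bigoplus_{X\in\Irr(\C)}X\otimes Y\otimes X^*$. Therefore
\[
 \End(I(U))\cong\bigoplus_{X\in\Irr(\C)}\Hom(X\otimes U\otimes X^*,U)
 \cong\bigoplus_{X\in\Irr(\C)}\Hom(X,\phi(X))=\mathbb C .
\]
Thus $I(U)$ is simple. Its dimension is $\FPdim(\C)$, so it is the only simple object of its component. In a crossed braided extension of a modular category, the rank of the component of degree $g$ is the number of simple objects of the trivial component fixed by $g$ \cite{Kirillov,Bischoff}. This proves the first statement.

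For the second, put $Y=X\otimes U$. The Frobenius--Schur indicator $\nu_p(Y)$ is the trace of an operator of finite order on $\Hom(\one,Y^{\otimes p})$, which is the space in \eqref{eq:indicator-bound}. By \cite[Thm.~4.1]{NS},
\[
 \nu_p(Y)=\frac1{\FPdim(\D)}\sum_{Z\in\Irr(\ZZ(\D))}\theta_Z^p\,d(Z)\dim\Hom_\D(Z,Y),
\]
where $\theta_Z$ is the twist. The only objects that contribute are the $p$ equivariant structures on $I(U)$. They differ by the invertible objects of $\Rep(\Z/p)$, so their twists have a common $p$th power $\omega$, which is a root of unity. Comparing dimensions gives $I(Y)\cong I(U)^{\oplus d(X)}$, so $Y$ has multiplicity $d(X)$ in each of them. Since $\FPdim(\D)=p\FPdim(\C)$, we obtain $\nu_p(Y)=\omega\,d(X)$. Taking absolute values proves \eqref{eq:indicator-bound}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:categorical}}\label{sec:categorical-proof}
If $p=2$, the left side of \eqref{eq:indicator-bound} is at most one. This proves (1).

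For (2), put $\B=\ZZ(\C)$, and now write $\phi$ for the generator of the action on $\B$. Every simple object of $\C$ occurs in the image of an object of $\B$ under the forgetful functor. It follows by induction that $\C^{(j)}$ lies in the subcategory generated by the image of $\B^{(j)}$. Thus it suffices to prove the conclusion for $\B$.

For a fusion subcategory $\LL\subset\B$, write $\LL'$ for its centralizer and $\LL^{\co}$ for the subcategory generated by the simple objects $X$ with $X\otimes X^*\in\LL$. Since $\B$ is braided, $(\LL^{\co})_{\ad}\subset\LL\subset\LL^{\co}$.

\textbf{The case $p=3$.} Apply \eqref{eq:indicator-bound} to the action on $\B$. For a simple object $X$, comparing dimensions shows that $X\otimes\phi(X)$ is a sum of $d(X)$ copies of $\phi^2(X)^*$. Let $n_Y$ and $n'_Y$ be the multiplicities of a simple object $Y$ in $X^*\otimes X$ and $\phi(X)\otimes\phi(X)^*$. Then
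\[
 \sum_Yn_Yn'_Y=\dim\End(X\otimes\phi(X))=d(X)^2=\sum_Yn_Yd(Y)=\sum_Yn'_Yd(Y).
\]
Both multiplicities are at most $d(Y)$. Hence $n_Y>0$ implies $n'_Y=d(Y)$, which in turn implies $n_Y=d(Y)$. In particular, every simple summand $Y\ne\one$ of $X^*\otimes X$ has $d(Y)^2\le d(X)^2-1$.

If $\LL\ne\B$, a simple object of least dimension outside $\LL$ therefore lies in $\LL^{\co}$. Starting with $\Vect$ and repeatedly applying $\LL\mapsto\LL^{\co}$, we reach $\B$. Thus $\B$ is nilpotent, and so is $\C$. The bound on the class follows from the next case.

\textbf{The weakly group-theoretical case.} The equivariantization $\widetilde\B=\B^{\Z/p}$ is integral, braided and weakly group-theoretical \cite[Prop.~4.1]{ENOw}. Its M\"uger center is $\Rep(\Z/p)$ \cite[\S4]{DGNO}. Its simple objects are the $p$ invertible objects of $\Rep(\Z/p)$ and one further object for each orbit of nontrivial simple objects of $\B$. Each of these further objects has dimension divisible by $p$ and is unchanged by tensoring with the invertible objects of $\Rep(\Z/p)$.

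Choose a maximal Tannakian subcategory $\Rep(\widetilde G)\subset\widetilde\B$ containing $\Rep(\Z/p)$, and let $G$ be the kernel of the resulting surjection $\widetilde G\to\Z/p$. Natale proves that the core of an integral weakly group-theoretical braided fusion category is pointed \cite[Thm.~1.1]{Natale}. This means that the centralizer of $\Rep(\widetilde G)$ is an equivariantization $\PP^{\widetilde G}$ of a pointed braided category $\PP$. Let $A$ be the abelian group of simple objects of $\PP$. De-equivariantizing by $\Z/p$ gives subcategories
\[
 \E=\Rep(G)\subset\K=\PP^G\subset\B .
\]
Here $\K$ centralizes $\E$. The dimension formula for centralizers in $\widetilde\B$ \cite[\S3]{DGNO} gives $\FPdim(\E)\FPdim(\K)=\FPdim(\B)$, so $\K=\E'$.

Take $g\in\widetilde G\setminus G$. Every irreducible character of $\widetilde G$ that does not factor through $\Z/p$ is unchanged by multiplication by the characters of $\Z/p$, so it vanishes at $g$. Column orthogonality shows that the centralizer of $g$ has order $p$. Thus $g$ has order $p$ and acts on $G$ without nontrivial fixed points. In particular, $p\nmid|G|$.

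Suppose that $g$ fixes a nontrivial element $a\in A$, and let $H$ be the stabilizer of $a$ in $\widetilde G$. Then $p\nmid[\widetilde G:H]$ and $p^2\nmid|H|$. The simple objects of $\PP^{\widetilde G}$ supported on the orbit of $a$ correspond to the irreducible projective representations $W$ of $H$ with a fixed cocycle, and have dimensions $[\widetilde G:H]\dim W$ \cite{BN}. Since $\sum_W(\dim W)^2=|H|$, one of these dimensions is prime to $p$. This contradicts our description of the simple objects of $\widetilde\B$. Hence $g$ acts on $A\rtimes G$ without nontrivial fixed points, and $A\rtimes G$ is nilpotent of class at most $c=h(p)$.

Put $A_0=A$ and $A_{j+1}=[A_j,G]$, so that $A_c$ is trivial. Let $\K_j\subset\K$ consist of the objects supported on $A_j$. Since $G$ acts trivially on $A_j/A_{j+1}$, this group grades $\K_j$ with trivial component $\K_{j+1}$. Thus $\K^{(c)}\subset\K_c=\E$. We also have $\E^{(c)}=\Vect$, since $G$ has class at most $c$ \cite{GN}.

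Finally, the identity $(\LL_{\ad})'=(\LL')^{\co}$ of \cite[Prop.~3.25]{DGNO} gives
\[
 \bigl((\E^{(j+1)})'\bigr)_{\ad}\subset(\E^{(j)})' .
\]
Starting from $\B=(\E^{(c)})'$ and applying this inclusion $c$ times, we obtain $\B^{(c)}\subset\E'=\K$. Therefore $\B^{(3c)}=\Vect$.\qed

\begin{remark}
For $p\ge5$ we have not removed the hypothesis that $\C$ is weakly group-theoretical. A category with a fixed-point-free action of $\Z/p$ that is not nilpotent would be an integral fusion category that is not weakly group-theoretical. Etingof, Nikshych and Ostrik ask whether such categories exist in \cite[Question~2]{ENOw}.
\end{remark}

\appendix
\section{The partial fraction identity}\label{app:fractions}
We prove \eqref{eq:squares}. Put $\kappa_i=10^i$, so that $\lambda_i=1+\kappa_it^2$. As a function of $t^2$, the rational function $\Lambda^{-2}$ has the expansion
\[
 \frac1{\Lambda^2}=\sum_{i=1}^4\Bigl(\frac{\alpha_i}{\lambda_i^2}+\frac{\beta_i}{\lambda_i}\Bigr).
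\]
To find its coefficients, substitute $\lambda_l=1-\kappa_l/\kappa_i+(\kappa_l/\kappa_i)\lambda_i$ in $\prod_{l\ne i}\lambda_l^{-2}$. The value and the derivative at $\lambda_i=0$ are
\[
 \alpha_i=\prod_{l\ne i}\Bigl(1-\frac{\kappa_l}{\kappa_i}\Bigr)^{-2}>0,\qquad
 \beta_i=-2\alpha_i\sum_{l\ne i}\frac{\kappa_l}{\kappa_i-\kappa_l}.
\]
The terms of the last sum with $l>i$ are negative, and those with $l<i$ add up to at most $1/9+1/99+1/999<1/2$. Hence $\alpha_i+\beta_i>0$. Evaluating the expansion at $t=0$ gives $\sum_i(\alpha_i+\beta_i)=1$. Therefore
\[
 1-\frac1{\Lambda^2}=\sum_{i=1}^4\frac{\alpha_i(\lambda_i^2-1)+\beta_i(\lambda_i^2-\lambda_i)}{\lambda_i^2}
 =\sum_{i=1}^4\frac{(2\alpha_i+\beta_i)\kappa_it^2+(\alpha_i+\beta_i)\kappa_i^2t^4}{\lambda_i^2}.
\]
We take $\mu_{i1}=(2\alpha_i+\beta_i)\kappa_i$ and $\mu_{i2}=(\alpha_i+\beta_i)\kappa_i^2$.

\section{A uniform basis of the matrix algebra}\label{app:matrices}
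Give $M_2(\Q)$ the anti-involution and the inner product
\[
 \begin{pmatrix}a&b\\c&e\end{pmatrix}^{\!*}=\begin{pmatrix}a&2c\\b/2&e\end{pmatrix},\qquad
 \langle X,X'\rangle=\Tr(XX'^*)=aa'+\tfrac12bb'+2cc'+ee' .
\]
Conjugation by a real diagonal matrix turns these into transposition and the Frobenius inner product, so the associated norm is submultiplicative. Consider the matrices
\[
 g_1=\begin{pmatrix}2&2\\-1&0\end{pmatrix},\quad
 g_2=\begin{pmatrix}2&-2\\1&0\end{pmatrix},\quad
 g_3=\begin{pmatrix}0&2\\1&2\end{pmatrix},\quad
 g_4=\begin{pmatrix}0&-2\\-1&2\end{pmatrix}.
\]
They satisfy $\langle g_i,g_j\rangle=8\delta_{i,j}$, and their sum is four times the identity. The anti-involution exchanges $g_1$ and $g_2$ and fixes $g_3$ and $g_4$. Put $w_i=g_i/4$. Since $\Tr w_l=1/2$, we have $\sum_la_{ij}^l=2\Tr(w_iw_j)=\delta_{j,i^*}$. Thus the $w_i$ form a uniform basis.

Its structure constants are given by $8a_{ij}^l=\langle g_ig_j,g_l\rangle/4$. Every entry of $g_l$ other than the lower left one is even. Consequently, all entries of $g_ig_j$ are even and its upper right entry is divisible by four. This shows that $\langle g_ig_j,g_l\rangle\in4\Z$. The Cauchy--Schwarz inequality gives $|\langle g_ig_j,g_l\rangle|\le8^{3/2}<24$, which proves \eqref{eq:matrix-bound}.

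\end{document}
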